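\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\wt}{wt}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{M}}

\title[Soliton cellular automata for arbitrary Cartan matrices]
{Scattering Rule in Soliton Cellular Automata associated with Arbitrary Symmetrizable Cartan Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a soliton cellular automaton for every node $r$ of every symmetrizable Cartan matrix, whether of finite, affine or indefinite type. Diagonal entries smaller than $2$ are also allowed. The local rule is a set-theoretical solution of the Yang--Baxter equation, obtained from generic extensions of sheaves on a configuration of $(-2)$-curves. We prove that the solitons are labeled by the crystals of the diagram with $r$ removed, that they scatter by the combinatorial $R$ matrix of that diagram, and that every state resolves into trains of solitons. The phase shift $2k+3H$ found by Yamada in type $D_4^{(3)}$ is one member of a family $ck+\kappa H$ in which \emph{all} integers $c\le 2$ and $\kappa\ge 1$ occur.
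\end{abstract}

\maketitle

\section{Introduction}

\subsection{Box ball systems and crystals}

The box-ball system \cite{TS} is a cellular automaton whose states break up into solitons. Its generalizations \cite{FOY,HHIKTT,HKT} are built from the Kirillov--Reshetikhin (KR) crystals $B^{a,s}$ of a quantum affine algebra. Here $s\ge1$ and $a$ is a node of a Dynkin diagram $I$ of finite type. Put $\Aff(B)=\{z^db \mid d\in\ZZ,\ b\in B\}$. The combinatorial $R$ matrix has the form
\begin{equation}\label{eq:R}
R:\ z^{d_1}b_1\otimes z^{d_2}b_2\ \mapsto\ z^{d_2+H(b_1\otimes b_2)}\,b_2'\otimes z^{d_1-H(b_1\otimes b_2)}\,b_1',
\end{equation}
where $H$ is the energy function.

Fix a node $r$. A state is a sequence in $B^{r,1}$, almost all of whose terms are the highest element $u$. The time evolution $T_l$ moves a carrier $u\in B^{r,l}$ through the state by means of $R$. A soliton has a length $k$, a label $b$ and a phase $\gamma$, and its speed is $\min(k,l)$.

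\begin{theorem}[\cite{FOY,HHIKTT,Ya}]\label{thm:old}
Let $r=1$. The solitons of type $A_n^{(1)}$ are labeled by crystals of type $A_{n-1}^{(1)}$, and those of type $D_4^{(3)}$ by crystals of type $A_1^{(1)}$. When solitons of lengths $k_1>k_2$ collide, their labels change by the combinatorial $R$ matrix. The phase shift is $2k_2+H$ in the first case and $2k_2+3H$ in the second.
\end{theorem}

Similar theorems hold for the nonexceptional types \cite{HKOTY} and for $G_2^{(1)}$ \cite{MOW}. Liu and Scrimshaw \cite{LS} stated the expected general law: scattering is governed by the diagram $I\setminus\{r\}$. Using rigged configurations, they established it for several families of nodes, and in further cases subject to conjectures on KR crystals.

The operation of deleting a node makes sense for any Cartan matrix. The known automata, however, need $I$ to be of finite type, because their local rules come from finite-dimensional representations. To replace Yamada's factor $3$ by $4$ one would need an affine diagram $I$, that is, a toroidal automaton. Larger factors call for indefinite diagrams.

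\subsection{Our case}

Let $A=(A_{ab})_{a,b\in I}$ be any symmetrizable integer matrix with $A_{aa}\le2$ and $A_{ab}\le0$ for $a\ne b$. We realize $A$ as the quotient of a graph by a group of automorphisms, and write $n_a$ for the size of the orbit $a$. Our results are as follows.

\begin{itemize}
\item There are sets $B^{a,s}$ and maps \eqref{eq:R} satisfying the Yang--Baxter equation. The $B^{a,s}$ are crystals for the Kac--Moody algebra of the nodes with $A_{aa}=2$, and their characters solve the $Q$-system of $A$ (Theorem \ref{thm:R}).
\item For every node $r$ these data define an automaton whose time evolutions commute and can be linearized (Proposition \ref{prop:states}). Its solitons of length $k$ are labeled by the set
\[
\tilde B_k=\bigotimes_{b\ne r}(B^{b,k})^{\otimes(-A_{br})}
\]
formed for the diagram $I\setminus\{r\}$.
\item The main result is Theorem \ref{thm:main}. Two solitons scatter by the map $R$ of $I\setminus\{r\}$, with phase shift
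\[
\gamma_2'-\gamma_2=\gamma_1-\gamma_1'=A_{rr}\,k_2+\frac1{n_r}H(b_1\otimes b_2).
\]
Many-body scattering factorizes, and every state resolves into trains of solitons.
\item In types $A_n$ and $D_n$ we recover the KR crystals and their combinatorial $R$ matrices. The quotient of $D_4$ by triality gives the automaton of \cite{Ya} (Proposition \ref{prop:compare}).
\end{itemize}

No quantum group enters the construction. We glue one copy of $T^*\mathbb P^1$ for each vertex of the graph, and consider irreducible components of the stack of sheaves supported on the zero sections. A component can be factorized into generic extensions in several orders, and $R$ is the change of order. The time evolutions are generic Hecke modifications. In Yamada's formula, $2$ is minus the self-intersection of a zero section, and $3$ is the number of curves meeting it.

Several ingredients are borrowed. Generic extensions and factorization along torsion pairs come from \cite{CBS,BKT}, and framing by extra vertices from \cite{CB}. The crystal operators and their tensor product rule follow the pattern of \cite{KS,Ma,Na1}. Crystals on components of spaces of one-dimensional sheaves appear in \cite{Po} and, for ADE configurations on K3 surfaces, in \cite{Lee}; see also \cite{DPSSV}. Reading soliton labels and phase shifts from a rigged configuration is an idea of \cite{KOSTY,LS}. For Kac--Moody algebras, rigged configurations were used in \cite{SS} to model highest weight crystals, and KR modules and coproducts of quantum affinizations are studied in \cite{He,Ne}.

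Outside finite type the sets $B^{a,s}$ are in general infinite, but only finitely many letters occur in the states of a given weight. We do not prove that our $R$ is the $q\to0$ limit of a quantum $R$ matrix beyond the cases of Proposition \ref{prop:compare}. For nonsymmetric $A$ of finite type our $Q$-systems are the twisted ones, so automata such as that of $G_2^{(1)}$ are not covered.

\subsection{Plan of the paper}

Section 2 introduces the components and labels them by rigged configurations. Section 3 constructs $B^{a,s}$ and $R$. Section 4 defines the automaton and proves the scattering rule. Appendix A proves the labeling, and Appendix B makes the comparison with KR crystals.

\section{Preliminaries}

\subsection{Sheaves on a configuration of curves}

Let $\Gamma$ be a finite graph without loops, possibly with multiple edges. Let $\hat A$ be its Cartan matrix, and put $(v,w)={}^tv\hat Aw$. For each vertex $i$ take a copy of $T^*\mathbb P^1$, with coordinates $(u_i,y_i)$ and zero section $C_i=\{y_i=0\}$. For each edge $e$ with ends $i,i'$ choose complex numbers $x_{e,i}$, $x_{e,i'}$ and $c_{e,i}=-c_{e,i'}$. We take these three numbers per edge to be algebraically independent over $\mathbb Q$. Glue thin neighborhoods of the zero sections near the chosen points by
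\[
u_i-x_{e,i}=c_{e,i'}\,y_{i'},\qquad u_{i'}-x_{e,i'}=c_{e,i}\,y_i .
\]
The forms $du_i\wedge dy_i$ agree on the overlaps. So we obtain a complex surface with trivial canonical bundle, and $C_i\cdot C_{i'}=-\hat A_{ii'}$. Each divisor $\sum v_iC_i$ is a projective curve, defined over the field generated by the parameters.

A \emph{sheaf} means a coherent sheaf supported on $\bigcup C_i$ with no nonzero subsheaf of finite length. Let $v(E)$ be its vector of multiplicities. Serre duality and the Riemann--Roch formula give
\begin{equation}\label{eq:CY}
\begin{gathered}
\Ext^2(E,F)\simeq\Hom(F,E)^*,\\
\dim\Ext^1(E,F)=\dim\Hom(E,F)+\dim\Hom(F,E)-(v(E),v(F)).
\end{gathered}
\end{equation}
The sheaves with $v(E)=v$ live on $\sum v_iC_i$. They form an algebraic stack $\MM_v$, locally of finite type. Put $d(v)=-(v,v)/2$.

The slope of $E$ is $\chi(E)/\sum_i v_i(E)$. Let $\TT$ be the class of sheaves whose Harder--Narasimhan slopes are all $\ge0$, and $\FF$ the class of those whose slopes are all $<0$. Then $\Hom(\TT,\FF)=0$, and every sheaf has a unique subsheaf in $\TT$ with quotient in $\FF$.

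A sheaf on a single $C_i$ is a vector bundle $V=\bigoplus_n\OO(n-1)^{\oplus\eta_n}$ on $\mathbb P^1$ with a Higgs field $\phi:V\to V(-2)$. Its slopes are the $n$ with $\eta_n>0$. The sheaves with a given sequence $\eta=(\eta_n)$ form an irreducible stratum of dimension
\begin{equation}\label{eq:single}
\dim\Hom(V,V(-2))-\dim\Hom(V,V)=-(\operatorname{rank}V)^2=d(v).
\end{equation}

\subsection{Generic extensions}

A \emph{component} means an irreducible component of some $\MM_v$ of dimension $d(v)$. We attribute to a component the properties of its general member.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item We have $\dim\MM_v\le d(v)$.
\item Let $Y_1,Y_2$ be components with $\Hom(E_2,E_1)=0$ for general $E_i\in Y_i$. Then the general extensions
\begin{equation}\label{eq:ses}
0\to E_2\to E\to E_1\to0
\end{equation}
are dense in a component $Y_1*Y_2$. For three components, $*$ is associative whenever the three relevant $\Hom$ spaces vanish.
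\item Let $\mathcal U,\mathcal V$ be locally constructible classes of sheaves with $\Hom(\mathcal V,\mathcal U)=0$. Suppose that the general member of a component $Y$ is an extension \eqref{eq:ses} with $E_1\in\mathcal U$ and $E_2\in\mathcal V$. Then $Y=Y_1*Y_2$ for unique components $Y_1$ in $\mathcal U$ and $Y_2$ in $\mathcal V$, and $(E_1,E_2)$ is general in $Y_1\times Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak E$ be the stack of sequences \eqref{eq:ses} with $v(E_i)=v_i$ and $\Hom(E_2,E_1)=0$. Its fibre over $(E_1,E_2)$ is $[\Ext^1(E_1,E_2)/\Hom(E_1,E_2)]$. This is irreducible, and by \eqref{eq:CY} its dimension is
\[
-(v_1,v_2)=d(v_1+v_2)-d(v_1)-d(v_2).
\]
The map $\mathfrak E\to\MM_{v_1+v_2}$ is representable with discrete fibres, because $\Hom(E_2,E_1)$ is the tangent space of the Quot scheme. So it preserves dimension.

Every sheaf is an extension \eqref{eq:ses} with $E_1$ on $C_i$ and $E_2$ on the other curves. Thus (1) follows from \eqref{eq:single} by induction.

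Over a dense open part of $Y_1\times Y_2$, the stack $\mathfrak E$ is irreducible of dimension $d(v_1+v_2)$. This defines $Y_1*Y_2$. Likewise the stack of three-step filtrations has a single irreducible component of maximal dimension over $Y_1\times Y_2\times Y_3$, and its image is dense in both triple products. This proves (2).

In (3) the subsheaf $E_2$ is unique. So the general members of $Y$ give a subset of $\mathfrak E$ of dimension $d(v_1+v_2)$. By (1) it is dense in the part of $\mathfrak E$ just considered, for a unique pair $Y_1,Y_2$.
\end{proof}

The components on one curve are the sequences $\eta$. Components with disjoint supports commute under $*$. If the vertices are ordered, Lemma \ref{lem:ext} writes every component uniquely as
\begin{equation}\label{eq:ordered}
Y=\eta^1*\eta^2*\cdots,\qquad \eta^i\text{ on }C_i .
\end{equation}

An isomorphism of $\Gamma$ with a full subgraph of another graph is induced by an automorphism of the field $\mathbb C$ that matches the parameters. This automorphism transports sheaves, exact sequences and components, and it preserves the sequences $\eta^i$. Hence the resulting identification of components depends only on the map of vertices. In particular nothing depends on the parameters, and $\operatorname{Aut}\Gamma$ acts on components, preserving $*$, $\chi$, $\TT$ and $\FF$.

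\subsection{The box-ball system with infinite boxes}

Regard $\eta_n$ as the number of balls in box $n$. A carrier of capacity $l$, empty at the far left, acts by
\begin{equation}\label{eq:carrier}
w_n=\min(\eta_n,\,l-w_{n-1}),\qquad (T_l\eta)_n=\eta_n-w_n+w_{n-1}.
\end{equation}
This is the automaton of type $A_1^{(1)}$ with boxes large enough to hold all the balls.

The Kerov--Kirillov--Reshetikhin bijection identifies the sequences $\eta$ with the finite multisets of \emph{strings} $(k,j)$. Here $k\ge1$ is the length, $j\in\ZZ$ is the rigging, and $\sum k=\sum\eta_n$. Put $E_l(\eta)=\sum\min(k,l)$. We use the following standard properties \cite{KR,KSS,KOSTY,Sa1}.
\begin{enumerate}
\item[(K1)] $T_l$ replaces each $(k,j)$ by $(k,j+\min(k,l))$, and $\sum_nw_n=E_l(\eta)$.
\item[(K2)] $\eta$ is supported in $m<n<m'$ if and only if $km\le j\le km'-2E_k(\eta)$ for all its strings.
\item[(K3)] If $\eta'$ lies far to the right of $\eta$, then the strings of $\eta+\eta'$ are those of $\eta$, together with $(k,j-2E_k(\eta))$ for each string $(k,j)$ of $\eta'$.
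\item[(K4)] $\sum_n n\eta_n=\sum_{(k,j)}(j+E_k(\eta))$.
\end{enumerate}
The bijection is usually stated for highest weight paths, which here means $\eta_n=0$ for $n\le0$. It extends to all $\eta$ by (K1), since $T_l$ is the shift for large $l$. Property (K3) holds because, after a long gap, the algorithm no longer selects the old strings. The gap needed depends only on the number of balls.

\subsection{Rigged configurations}

An \emph{unfolding} of $A$ is a graph $\Gamma$ with a group $\Sigma$ of automorphisms, whose set of vertex orbits is $I$, such that $A_{ab}=\sum_{i'\in b}\hat A_{ii'}$ for $i\in a$. With $n_a=|a|$ we have $n_aA_{ab}=n_bA_{ba}$. When all $A_{aa}=2$, an unfolding exists by \cite[14.1.2]{Lu}. In general, first replace the diagonal by $2$'s, then take two copies of the resulting graph, and join each vertex of $a$ to its twin by $2-A_{aa}$ edges. We fix an unfolding from now on.

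Let $\BB$ be the set of $\Sigma$-fixed components, and let $\BB^+$ and $\BB^-$ consist of those in $\TT$ and in $\FF$. By Lemma \ref{lem:ext},
\begin{equation}\label{eq:HN}
*:\ \BB^-\times\BB^+\longrightarrow\BB\quad\text{is a bijection.}
\end{equation}

For $Y\in\BB$ and $i\in a$, write $Y=\eta*W$ with $\eta$ on $C_i$ and $W$ on the other curves. We call $\eta$ the \emph{quotient of $Y$ at $i$}. Its strings, written $(a,k,j)$, are the \emph{strings of $Y$ of color $a$}. Their total length is denoted by $v_a(Y)$, and the \emph{size} of $Y$ is $\sum_av_a(Y)$. Put
\[
E^a_l(Y)=E_l(\eta),\qquad \pi^a_k(Y)=\sum_bA_{ab}E^b_k(Y).
\]
The string $(a,k,j)$ has \emph{corigging} $j+\pi^a_k(Y)$ and \emph{position} $j/k$.

A \emph{constant} is a number that depends only on $\Gamma$ and on a bound for the sizes under discussion. We write $Y\ll Y'$ if every position of $Y'$ exceeds every position of $Y$ by a sufficiently large constant.

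\begin{proposition}\label{prop:RC}
\begin{enumerate}
\item Taking strings is a bijection from $\BB$ to the finite multisets in $I\times\ZZ_{\ge1}\times\ZZ$. Moreover $\chi(Y)=\sum_{(a,k,j)}n_a\bigl(j+\tfrac12\pi^a_k(Y)\bigr)$.
\item Suppose that $Y,Y'$ have no color in common, or that $Y\ll Y'$. Then $Y*Y'$ is defined, and it consists of the strings of $Y$ with their riggings and the strings of $Y'$ with their coriggings. That is, a string $(a,k,j)$ of $Y'$ becomes $(a,k,j-\pi^a_k(Y))$.
\item The slopes of $Y$ lie within a constant of the interval spanned by its positions. The positions are bounded below by a constant if $Y\in\BB^+$, and above by a constant if $Y\in\BB^-$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix A. We let $T^a_l$ be the bijection of $\BB$ that adds $\min(k,l)$ to the rigging of each string $(a,k,j)$ of color $a$.

\section{Combinatorial $R$ matrix}

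\subsection{Construction}

Let $L$ be a finite multiset of pairs $(a,s)\in I\times\ZZ_{\ge1}$, written additively. Put
\[
T_L=\prod_{(a,s)\in L}T^a_s,\qquad E_L(Y)=\chi(T_LY)-\chi(Y)=\sum_{(a,s)\in L}n_aE^a_s(Y),
\]
and define
\begin{equation}
B(L)=\{Y\in\BB^+\mid T_L^{-1}Y\in\BB^-\},\qquad B^{a,s}=B((a,s)).
\end{equation}
The zero sheaf gives an element $u\in B(L)$. For $Y_i\in B(L_i)$ put
\begin{equation}\label{eq:dot}
Y_1\cdot Y_2=T_{L_1}\bigl((T_{L_1}^{-1}Y_1)*Y_2\bigr).
\end{equation}
In particular $Y_1\cdot u=Y_1$ and $u\cdot Y_2=T_{L_1}Y_2$.

To study this product we enlarge $\Gamma$. For each $(a,s)\in L$ attach a new leaf to every vertex of $a$, and regard these leaves as one new color. Let $G$ consist of one string in each new color, of the corresponding length $s$ and with any rigging. By Proposition \ref{prop:RC},
\begin{equation}\label{eq:lift}
Y*G=G'*T_L^{-1}Y,
\end{equation}
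where $G'$ is obtained from $G$ by shifting the riggings. We call \eqref{eq:lift} a \emph{lift} of $Y$.

The classes $\TT$ and $\FF$ will still consist of sheaves on the original curves. Call a sheaf $E$ on the enlarged configuration \emph{admissible} if $\Hom(\TT,E)=0=\Hom(E,\FF)$. For $E$ general in \eqref{eq:lift}, maps to $\FF$ factor through the quotient in $Y$, and maps from $\TT$ land in the subsheaf in $T_L^{-1}Y$. Hence $Y\in B(L)$ if and only if its lifts are admissible.

If $E_1,E_2$ are admissible and use disjoint sets of leaves, then
\begin{equation}\label{eq:nohom}
\Hom(E_2,E_1)=0.
\end{equation}
Indeed, the image of a map lies on the original curves, and so belongs to both $\TT$ and $\FF$.

\begin{proposition}\label{prop:product}
The product \eqref{eq:dot} is a bijection $B(L_1)\times B(L_2)\to B(L_1+L_2)$, and it is associative.
\end{proposition}

\begin{proof}
Let $K\in\BB^-$ and $Y_2\in\BB^+$, and let $G_i$ lie on the leaves for $L_i$. By Lemma \ref{lem:ext} and \eqref{eq:lift},
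\begin{equation}\label{eq:four}
(G_1*K)*(Y_2*G_2)=G_1*(K*Y_2)*G_2=T_{L_1}(K*Y_2)*G_1''*G_2
\end{equation}
for some $G_1''$. Taking $K=T_{L_1}^{-1}Y_1$, we see that a product of lifts of $Y_1$ and $Y_2$ is a lift of $Y_1\cdot Y_2$. Extensions of admissible sheaves are admissible, so $Y_1\cdot Y_2\in B(L_1+L_2)$. Associativity follows from \eqref{eq:nohom}.

Conversely, let $Y\in B(L_1+L_2)$. By \eqref{eq:HN} there is a unique factorization $T_{L_1}^{-1}Y=K*Y_2$. The component \eqref{eq:four} is then admissible. Its quotient $G_1*K$ has no maps to $\FF$, so $T_{L_1}K\in\BB^+$. Its subsheaf $Y_2*G_2$ has no maps from $\TT$, so $T_{L_2}^{-1}Y_2\in\BB^-$. This gives the unique preimage of $Y$.
\end{proof}

Given $Y_i\in B(L_i)$, define $Y_i'\in B(L_i)$ and $H$ by
\begin{equation}\label{eq:defRH}
\begin{gathered}
Y_1\cdot Y_2=Y_2'\cdot Y_1',\\
H(Y_1\otimes Y_2)=\chi(Y_1')-\chi(T_{L_1}^{-1}Y_1)-E_{L_1}(Y_1\cdot Y_2).
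\end{gathered}
\end{equation}
Define $R$ by \eqref{eq:R}. We also write $R(Y_1\otimes Y_2)=Y_2'\otimes Y_1'$.

\begin{theorem}\label{thm:R}
\begin{enumerate}
\item We have $R^2=1$. On $\Aff(B(L_1))\otimes\Aff(B(L_2))\otimes\Aff(B(L_3))$,
\[
(R\otimes1)(1\otimes R)(R\otimes1)=(1\otimes R)(R\otimes1)(1\otimes R).
\]
Moving one factor past a product is the same as moving it past each term in turn, and the energies add.
\item Let $\mathfrak g$ be the Kac--Moody algebra of the nodes with $A_{aa}=2$. Then $B(L)$ is a disjoint union of highest weight $\mathfrak g$-crystals $B(\lambda)$, with
\[
\langle h_a,\wt Y\rangle=\sum_{(a,s)\in L}s-\sum_bA_{ab}v_b(Y).
\]
The product \eqref{eq:dot} and the map $R$ are crystal isomorphisms, and $H$ is constant on connected components.
\item The sums $Q^a_s=\sum_{Y\in B^{a,s}}\prod_bx_b^{v_b(Y)}$ are well-defined power series. They converge as $s\to\infty$, and with $Q^a_0=1$ they satisfy
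\begin{equation}\label{eq:Q}
(Q^a_s)^2=Q^a_{s-1}Q^a_{s+1}+x_a^s\prod_b(Q^b_s)^{2\delta_{ab}-A_{ba}} .
\end{equation}
These properties characterize them among series with constant term $1$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:compare}
If $\Gamma$ is of type $A_n$ or $D_n$ and $\Sigma=1$, then the $B^{a,s}$ are the KR crystals, viewed as classical crystals, and $Y_1\otimes Y_2\mapsto Y_2'\otimes Y_1'$ is their combinatorial $R$ matrix. If $\Gamma=D_4$, $\Sigma=\ZZ/3$ and $r$ is the central node, the same holds for the $B^{r,s}$ and the crystals of type $D_4^{(3)}$ used in \cite{Ya}.
\end{proposition}

Proposition \ref{prop:compare} is proved in Appendix B, and no other proof depends on it.

\subsection{Proof of Theorem \ref{thm:R} (1)}

Factor a lift of $Y_1\cdot Y_2$ in both orders, as $\hat Y_1*\hat Y_2=\hat Y_2'*\hat Y_1'$. In the notation of \eqref{eq:four}, we have $\hat Y_1=G_1*K$ and $\hat Y_1'=Y_1'*G_1''$. Also $\chi(G_1'')=\chi(G_1)-E_{L_1}(Y_1\cdot Y_2)$. Hence
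\[
\chi(\hat Y_1')-\chi(\hat Y_1)=\chi(\hat Y_2)-\chi(\hat Y_2')=H(Y_1\otimes Y_2).
\]
Attach to a lift $\hat Y$ the element $z^{-\chi(\hat Y)}Y$. Then $R$ is exactly the change of order in the factorization of a lift. The factorization in a given order is unique, so all the assertions hold for exponents that come from lifts. They hold for all exponents because $R$ commutes with shifting the exponent carried by each factor. \qed

\subsection{Proof of Theorem \ref{thm:R} (2)}

Assume first that $\Sigma=1$. Fix a vertex $i$ and put $S=S_i=\OO_{C_i}(-1)$. This sheaf is stable, with $\chi(S)=0$ and $\Ext^1(S,S)=0$.

\emph{The operators.} Let $F\in\TT$. The evaluation map $F\to S\otimes\Hom(F,S)^*$ is onto, because its image has $\chi\ge0$ and is therefore a direct summand. Its kernel lies in $\TT$ and has no maps to $S$. So each $Y\in\BB^+$ is uniquely $S^{\oplus n}*\bar Y$, with $\bar Y\in\BB^+$ and $\Hom(\bar Y,S)=0$. We let $\tilde e_i$ lower $n$ by one and $\tilde f_i$ raise it by one, with value $0$ if the result is not in $B(L)$.

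Let $0\to\bar E\to E\to S^{\oplus n}\to0$ be general in a lift of $Y$. If $E$ is admissible, so is $\bar E$. Suppose conversely that $\bar E$ is admissible. Then $\dim\Ext^1(S,\bar E)=\langle h_i,\wt\bar Y\rangle$ by \eqref{eq:CY}. Hence $\Hom(S,E)=0$ exactly when $n\le\langle h_i,\wt\bar Y\rangle$.

In that case $E$ is admissible. To see this, let $F\subset E$ lie in $\TT$. Its image in $S^{\oplus n}$ has $\chi\le0$, and $\chi(F\cap\bar E)<0$ unless $F\cap\bar E=0$. So $F$ is a sum of copies of $S$, and must vanish. Thus $B(L)$ is a seminormal crystal, and \eqref{eq:CY} gives
\[
\varepsilon_i(Y)=\dim\Hom(E,S),\qquad\varphi_i(Y)=\dim\Ext^1(E,S).
\]
If $\varepsilon_i(Y)>0$, the kernel of a general map $E\to S$ is general in a lift of $\tilde e_iY$, and has the same $\chi$ as $E$.

\emph{Tensor products.} Let \eqref{eq:ses} be general in a product of lifts of $Y_1$ and $Y_2$. Consider the exact sequence
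\[
0\to\Hom(E_1,S)\to\Hom(E,S)\to\Hom(E_2,S)\xrightarrow{\ \delta\ }\Ext^1(E_1,S).
\]
The map $\delta$ is the image of the extension class in $\Ext^1(E_1,E_2/\bar E_2)$. By \eqref{eq:CY} and \eqref{eq:nohom} we have $\Ext^2(E_1,\bar E_2)=0$. So $\delta$ is a general linear map.

If $\varphi_i(Y_1)\ge\varepsilon_i(Y_2)$, then $\delta$ is injective, and a general map $E\to S$ comes from a general map $E_1\to S$. Otherwise $\ker\delta$ is a general nonzero subspace, and a general map $E\to S$ restricts to a general surjection $E_2\to S$. Now take kernels and use the uniqueness of factorization. We find that $\tilde e_i(Y_1\cdot Y_2)$ is $\tilde e_iY_1\cdot Y_2$ in the first case and $Y_1\cdot\tilde e_iY_2$ in the second. This is the tensor product rule. The values of $\chi$ on the lifts do not change, so neither does $H$.

\emph{Connected components.} Repeating the evaluation maps for all $i$, we get a unique factorization $Y=N*Y^0$. Here $N$ is an iterated extension of the $S_i$, and $\Hom(Y^0,S_i)=0$ for all $i$. By associativity, the crystal operators act on $N$ alone. Whether $\tilde f_i$ may be applied is decided by $\varphi_i=\varepsilon_i+\langle h_i,\wt\rangle$. So the connected component of $Y$ is generated by $Y^0$, and it depends only on $\lambda=\wt Y^0$. Call it $C(\lambda)$.

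Every dominant weight occurs, as the weight of some $u$. By the tensor product rule, the highest elements of $C(\lambda)$ and $C(\mu)$ generate a copy of $C(\lambda+\mu)$ in $C(\lambda)\otimes C(\mu)$. Joseph's theorem \cite[6.4.21]{Jo} states that a family of seminormal highest weight crystals with this property is the family $B(\lambda)$.

For general $\Sigma$, the set $B(L)$ is the fixed subset of one of the crystals just constructed. If $A_{aa}=2$, the vertices of $a$ are pairwise nonadjacent. So $\tilde e_a=\prod_{i\in a}\tilde e_i$ and $\tilde f_a=\prod_{i\in a}\tilde f_i$ act on the fixed subset and obey the tensor product rule. The connected components are the fixed subsets of the crystals $B(\lambda)$ for the union of these orbits, with $\lambda$ invariant. Joseph's theorem applies to them again. \qed

\subsection{Proof of Theorem \ref{thm:R} (3)}

By Proposition \ref{prop:RC} (3), the elements of $B(L)$ of a given size have bounded riggings, so there are finitely many. The series converge because $T^a_sY$ does not depend on $s$ once $s\ge v_a(Y)$. For uniqueness, let $\delta_s$ be a coefficient of least degree in the difference of two solutions. Then $2\delta_s=\delta_{s-1}+\delta_{s+1}$ and $\delta_0=0$, so convergence forces $\delta_s=0$.

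It remains to prove \eqref{eq:Q} up to a fixed size. We claim that there is a constant $g$ with the following two properties.
\begin{enumerate}
\item[(i)] Whether $Y\in\BB^+$ depends only on the strings of rigging $\le g$.
\item[(ii)] Whether $Y\in\BB^-$ depends only on the colors, lengths and coriggings of the strings of corigging $\ge-g$.
\end{enumerate}
Suppose that $Y,Y'$ have the same strings of rigging $\le g$. The number of strings is bounded. So for large $g$ there is a long interval, far to the right of $0$, which contains no position and below which $Y,Y'$ agree. Cutting there, Proposition \ref{prop:RC} gives $Y=Y_1*Y_2$ and $Y'=Y_1*Y_2'$ with $Y_2,Y_2'\in\BB^+$. Each of $Y,Y'$ lies in $\BB^+$ exactly when $Y_1$ does. This proves (i). For (ii), cut far to the left of $0$. Then the left factors lie in $\BB^-$ and the right factors agree.

The coriggings of $T_L^{-1}Y$ are the numbers $j-p^b_k$, where $(b,k,j)$ runs over the strings of $Y$ and
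\begin{equation}\label{eq:vac}
p^b_k=\sum_{(b,t)\in L}\min(k,t)-\pi^b_k(Y).
\end{equation}
Take $N$ large, and let $L_0$ consist of $2N$ copies of $(a,1)$. Omitting $(a,0)$, put
\begin{gather*}
L=L_0+2(a,s),\qquad L'=L_0+(a,s-1)+(a,s+1),\\
L''=L_0+\sum_b(2\delta_{ab}-A_{ba})(b,s).
\end{gather*}
If $Y$ has a string $(a,s,N)$, delete one copy and replace $L$ by $L''$. No $p^b_k$ changes. If $Y$ has no such string, lower by one the rigging of each $(a,s,j)$ with $j>N$, and replace $L$ by $L'$. Then $p^a_s$ drops by one and the other $p^b_k$ are unchanged.

Each operation is a bijection from its domain onto $\BB$. Since $p^a_s-2N$ is bounded independently of $N$, neither affects the data in (i) for $Y$ or in (ii) for $T_L^{-1}Y$. Up to the fixed size we therefore get a bijection $B(L)\to B(L')\sqcup B(L'')$. Apply Proposition \ref{prop:product} and divide by $(Q^a_1)^{2N}$ to obtain \eqref{eq:Q}. \qed

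\section{Soliton cellular automaton}

\subsection{States and time evolution}

Fix $r\in I$. Write $B'(L)$ for the sets of Section 3 formed with the diagram $I\setminus\{r\}$ and the restricted unfolding. Put
\[
L[k]=\sum_{b\ne r}(-A_{br})(b,k),\qquad \tilde B_k=B'(L[k]),\qquad \tau=T^r_1 .
\]

A \emph{state} is a sequence $p=(b_n)_{n\in\ZZ}$ in $B^{r,1}$ with $b_n=u$ for almost all $n$. If $b_n=u$ outside $1\le n\le N$, put
\[
Z(p)=b_1\cdot b_2\cdots b_N\in\BB .
\]
This does not depend on $N$, and shifting $p$ one step to the right applies $\tau$ to it. So $Z$ extends uniquely to an injection of all states into $\BB$ that turns the shift into $\tau$.

Now move a carrier $u\in B^{r,l}$ through $p$ from the left by $R$, and let $T_lp$ be the sequence left behind. Let $E_l(p)$ be $-1/n_r$ times the sum of the energies of these moves.

\begin{proposition}\label{prop:states}
The map $Z$ identifies states with the following data: an arbitrary multiset of strings $(r,k_i,j_i)$ of color $r$, and an element $Y\in B'(\sum_iL[k_i])$ formed by the strings of the other colors. The carrier returns to $u$, the sequence $T_lp$ is a state, and
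\[
Z(T_lp)=T^r_lZ(p),\qquad E_l(p)=\sum_i\min(k_i,l).
\]
In particular the $T_l$ are commuting bijections, and they conserve every $E_l$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:product}, a component $Z\in\BB$ comes from a state if and only if $\tau^NZ\in\BB^+$ and $\tau^{-N}Z\in\BB^-$ for all large $N$. Let $Y$ consist of its strings of color other than $r$, and put $L=\sum_iL[k_i]$. By Proposition \ref{prop:RC},
\begin{equation}\label{eq:twoforms}
Z=Y*\xi=\zeta*T_L^{-1}Y
\end{equation}
with $\xi,\zeta$ of color $r$. For large $N$ we have $\tau^N\xi\in\BB^+$ and $\tau^{-N}\zeta\in\BB^-$. So the two conditions say that $Y\in\BB^+$ and $T_L^{-1}Y\in\BB^-$. This proves the first assertion.

Let $p$ be supported in $n\ge1$. By what was just shown, $u\cdot Z(p)=T^r_lZ(p)$ comes from a state. It lies in $\BB^+$, so it equals $b_1'\cdots b_N'$ for large $N$. Thus $u\cdot b_1\cdots b_N=b_1'\cdots b_N'\cdot u$, with $u\in B^{r,l}$. By uniqueness of factorization, the carrier returns to $u$ and leaves $(b_n')$ behind. The total energy is $H(u\otimes Z(p))$, which is $-n_rE^r_l(Z(p))$ by \eqref{eq:defRH}.
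\end{proof}

\subsection{Solitons}

As in \cite{FOY,Ya}, a \emph{soliton} is a state with $E_1(p)=1$. Such a state has a single string of color $r$. Its \emph{length} $k$ is the length of that string, its \emph{label} is the element $b=Y\in\tilde B_k$, and its \emph{phase} is $\gamma=-\chi(Z(p))/n_r$.

By Proposition \ref{prop:states}, the solitons of length $k$ up to translation correspond bijectively to $\tilde B_k$. The map $T_l$ moves them $\min(k,l)$ steps to the right, and each step lowers the phase by one.

If the support of $p$ lies to the left of that of $p'$, let $p\sqcup p'$ be the state containing both. An \emph{$m$-soliton state} is a state $p_1\sqcup\dots\sqcup p_m$ in which the $p_i$ are solitons and the gaps exceed a sufficiently large constant.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $p_1\sqcup p_2$ be a two-soliton state with lengths $k_1>k_2$, labels $b_i$ and phases $\gamma_i$. For $l>k_2$ and all large $t$,
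\[
T_l^t(p_1\sqcup p_2)=T_l^tp_2'\sqcup T_l^tp_1'.
\]
Here $p_i'$ is the soliton of length $k_i$ whose label and phase are given by
\begin{equation}\label{eq:rule}
\begin{gathered}
b_2'\otimes b_1'=R(b_1\otimes b_2),\\
\gamma_2'-\gamma_2=\gamma_1-\gamma_1'=A_{rr}\,k_2+\frac1{n_r}H(b_1\otimes b_2).
\end{gathered}
\end{equation}
\item Consider an $m$-soliton state with lengths $k_1>\dots>k_m$. For $l>k_2$ and all large $t$,
\[
T_l^t(p_1\sqcup\dots\sqcup p_m)=T_l^tp_m'\sqcup\dots\sqcup T_l^tp_1'.
\]
The solitons $p_i'$ are obtained by applying \eqref{eq:rule} to neighboring pairs, in any order, until the lengths increase from left to right.
\item Let $p$ be any state, and let $\mu_k$ be its number of strings of color $r$ and length $k$. There are states $q_1,q_2,\dots$, where $q_k$ has $\mu_k$ strings of color $r$, all of length $k$, with the following property. If $l$ is at least the largest length and $t$ is large, then $T_l^tp$ is the juxtaposition of $q_1,q_2,\dots$, with $q_k$ translated by $kt$ steps.
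\end{enumerate}
\end{theorem}

\subsection{Examples}

\begin{example}\label{ex:A1}
Let $\Gamma$ be a single vertex. Then $Q_s=1+x+\dots+x^s$, so $B^{a,s}=\{S^{\oplus n}\mid0\le n\le s\}$. Write $(s-n,n)$ for $S^{\oplus n}$. On the highest weight elements, \eqref{eq:defRH} gives $H(u\otimes S^{\oplus n})=-n$. So $H$ is the usual energy function of type $A_1^{(1)}$,
\[
H_0((x_1,x_2)\otimes(y_1,y_2))=-\min(x_1,y_2).
\]
If $\Gamma$ consists of $n$ isolated vertices forming one orbit, the sets and bijections are the same, and $H=nH_0$.
\end{example}

\begin{example}
Let $c\le2$ and $\kappa\ge1$. Take two vertices joined by $2-c$ edges, and attach $\kappa$ leaves to each. Let the two vertices form the orbit $r$, and the leaves the orbit $b$. Then
\[
A=\begin{pmatrix}c&-\kappa\\-1&2\end{pmatrix},\qquad n_r=2,\qquad n_b=2\kappa .
\]
The solitons are labeled by crystals of type $A_1^{(1)}$, and the phase shift is
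\[
c\,k_2+\kappa\,H_0(b_1\otimes b_2).
\]
When $c=2$, one of the two stars suffices. The values $\kappa=1$ and $\kappa=3$ then give Theorem \ref{thm:old} for $A_2^{(1)}$ and $D_4^{(3)}$. The matrix $A$ is affine for $\kappa=4$ and indefinite for $\kappa\ge5$. For instance, the collision $(2,0)\otimes(0,1)\mapsto(1,0)\otimes(1,1)$ has phase shift $2-\kappa$, which agrees with the values $1$ and $-1$ computed in the introduction of \cite{Ya}.
\end{example}

\begin{example}
Start from any matrix and any node $b$. Attach a leaf to each vertex of $b$, and let these leaves form a new node $r$. Then $\tilde B_k=B^{b,k}$. So every map $R$ on $B^{b,k_1}\otimes B^{b,k_2}$ with $k_1>k_2$ is the scattering rule of another automaton in the family.
\end{example}

\subsection{The operation $\odot$}

Let $Z,Z'$ come from states, and let $Y,Y'$ be their parts of color other than $r$. Define $Z\odot Z'$ as follows. Its part of color other than $r$ is $Y\cdot Y'$. Its strings of color $r$ are those of $Z$ with their riggings, and those of $Z'$ with their coriggings. By Proposition \ref{prop:states}, it comes from a state.

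In forming $Z\odot Z'$, the riggings of color $r$ change by amounts that do not depend on those riggings. Hence
\begin{equation}\label{eq:equiv}
T^r_l(Z\odot Z')=T^r_lZ\odot T^r_lZ'.
\end{equation}

\begin{lemma}\label{lem:odot}
If the gap between $p$ and $p'$ exceeds a large constant, then $Z(p\sqcup p')=Z(p)\odot Z(p')$. The operation $\odot$ is associative, and $\chi(Z\odot Z')=\chi(Z)+\chi(Z')$.
\end{lemma}

\begin{proof}
Put $Z=Z(p)$ and $Z'=Z(p')$. By \eqref{eq:equiv} we may translate, so that $p$ is supported in $n\le0$ and $p'$ in $n>g$, with $g$ large. Then $Z\in\BB^-$ and $\tau^{-g}Z'\in\BB^+$, and \eqref{eq:dot} gives $Z(p\sqcup p')=Z*Z'$.

As in \eqref{eq:twoforms}, write $Z=\zeta*T_L^{-1}Y$ and $Z'=Y'*\xi'$. By Proposition \ref{prop:RC} (3) we have $\zeta\ll\xi'$. So the four factors may be regrouped:
\[
Z*Z'=\zeta*(T_L^{-1}Y*Y')*\xi'=(Y\cdot Y')*\xi''*\xi'.
\]
Here $\xi''$ is defined by $\zeta*(T_L^{-1}Y*Y')=(Y\cdot Y')*\xi''$, and again $\xi''\ll\xi'$.

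Apply Proposition \ref{prop:RC} (2) to the last expression. The part of color other than $r$ is $Y\cdot Y'$. The strings of $\xi'$ keep their coriggings, which are also their coriggings in $Z'$. The strings of $\xi''$ receive the riggings they have in $(Y\cdot Y')*\xi''$. These are the riggings of $\zeta$, and hence of $Z$. This proves the first assertion.

The other two assertions compare shifts of riggings, and values of $\chi$, by differences that do not depend on the riggings of color $r$. So it suffices to check them after translating the states far apart. There $\odot$ is juxtaposition, which is associative. In the position used above it is $*$, under which $\chi$ is additive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Z_1,Z_2$ come from solitons with lengths $k_1>k_2$ and labels $b_1,b_2$, placed anywhere. Write $Y=b_1\cdot b_2=b_2'\cdot b_1'$. Solving for the two riggings, we find unique solitons $Z_i'$, with lengths $k_i$ and labels $b_i'$, such that
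\begin{equation}\label{eq:exchange}
Z_1\odot Z_2=Z_2'\odot Z_1'.
\end{equation}

We compute their phases. Put $L=L[k_1]$ and $\pi=\pi^r_{k_1}$. On components without the color $r$ we have $n_r\pi=-E_L$, because $n_rA_{rb}=n_bA_{br}$. Let $j,j'$ be the riggings of color $r$ in $Z_1,Z_1'$. In \eqref{eq:exchange}, the string of color $r$ and length $k_1$ has rigging $j$, and it has the same corigging as in $Z_1'$. Thus
\[
j+\pi(Y)+A_{rr}(k_1+k_2)=j'+\pi(b_1')+A_{rr}k_1 .
\]
By \eqref{eq:twoforms} and Proposition \ref{prop:RC} (1),
\[
\chi(Z_1)=\chi(T_L^{-1}b_1)+n_r(j+A_{rr}k_1/2),
\]
and likewise for $Z_1'$. Since $\chi(T_L^{-1}b_1')=\chi(b_1')-E_L(b_1')$, we obtain
\begin{align*}
\chi(Z_1')-\chi(Z_1)&=n_rA_{rr}k_2+\chi(b_1')-\chi(T_L^{-1}b_1)-E_L(Y)\\
&=n_rA_{rr}k_2+H(b_1\otimes b_2).
\end{align*}
This is the formula for $\gamma_1-\gamma_1'$. By the additivity of $\chi$, we have $\gamma_1+\gamma_2=\gamma_1'+\gamma_2'$. So \eqref{eq:exchange} is exactly the rule \eqref{eq:rule}.

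By Lemma \ref{lem:odot}, an $m$-soliton state corresponds to $Z_1\odot\dots\odot Z_m$. Using associativity and \eqref{eq:exchange} repeatedly, in any order, we rewrite this as $Z_m'\odot\dots\odot Z_1'$. By \eqref{eq:equiv}, the evolution $T_l^t$ acts on each factor separately. The speeds $\min(k_i,l)$ now increase strictly from left to right. For large $t$ the factors are therefore far apart, and Lemma \ref{lem:odot} turns the product back into a juxtaposition. This proves (1) and (2).

For (3), use Proposition \ref{prop:product} to factor the part of $Z(p)$ of color other than $r$ as $Y_1\cdot Y_2\cdots$, with $Y_k\in B'(\mu_kL[k])$. Solving for the riggings gives $Z(p)=Z(q_1)\odot Z(q_2)\odot\cdots$ with states $q_k$ of the required kind. For $l\ge k$, the map $T^r_l$ acts on $Z(q_k)$ as $\tau^k$. We conclude by Lemma \ref{lem:odot} as before. \qed

\appendix

\section{Proof of Proposition \ref{prop:RC}}

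Taking strings commutes with automorphisms of $\Gamma$. So it suffices to treat $\Sigma=1$ and then pass to fixed points.

\emph{Step 1: the local structure.} Let $(V,\phi)$ be general of type $\eta$, and fix a point $x\in\mathbb P^1$. Order the line summands of $V$ by declaring that one of slope $n$ precedes one of slope $n'$ when $n'\ge n+2$. Then $\phi_x$ is a general matrix supported on this strict partial order.

By the theorem of Gansner and Saks \cite{Ga}, the sum of the $l$ largest Jordan blocks of such a matrix is the largest size of a union of $l$ chains. By Dilworth's theorem, this size is
\[
\max\Bigl\{\sum_nw_n\ \Big|\ 0\le w_n\le\eta_n,\ \ w_{n-1}+w_n\le l\Bigr\}.
\]
The greedy choice \eqref{eq:carrier} is optimal: in any other choice, raise the first deficient $w_n$ by one and lower $w_{n+1}$ if necessary. So the maximum is $E_l(\eta)$.

Hence the Jordan type $\lambda$ of $\phi_x$ is conjugate to the partition formed by the string lengths. It is also the type at the generic point, so it is constant near $x$. Therefore the completed stalk of the sheaf at $x$ is $\bigoplus_m\hat\OO_x/(y^{\lambda_m})$. In particular, a single string of length $l$ is a vector bundle of rank $l$ on the reduced curve.

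\emph{Step 2: Hecke modification is the carrier rule.} Let $G$ be a single string of length $l$ on a curve that meets $C_i$ only at $x$, with local equation $t=0$. For $\eta$ on $C_i$, write $G*\eta=\eta'*G'$. We claim that $\eta'=T_l\eta$.

Let $F$ be general in $\eta$. An extension class is an $l$-tuple $f_1,\dots,f_l$ in $F/tF$. The quotient of the extension on $C_i$ is
\[
F'=F+\sum_m\OO\,t^{-1}f_m\ \subset\ F(x).
\]
For general $f_m$, the length of $F'/F$ is the sum of the $l$ largest Jordan blocks of $\phi_x$, which is $E_l(\eta)$.

Let $F_{>n}\subset F$ be spanned by the summands of slope $>n$. The quotient $F_{\le n}$ is general of the truncated type. Modifying it by the images of the $f_m$ gives a quotient $(F_{\le n})'$ of $F'$, with
\[
\chi((F_{\le n})')=\chi(F_{\le n})+\sum_{m\le n}w_m .
\]
This quotient lies in $F_{\le n}(x)$, so its slopes are $\le n+1$. The kernel contains $F_{>n}$ with finite colength, so its slopes are $\ge n+1$. The sequence of vector bundles on $\mathbb P^1$ therefore splits. Computing $(n+1)\operatorname{rank}-\chi$ for the quotient gives
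\[
\sum_{m\le n}(n+1-m)\eta'_m=\sum_{m\le n}(n+1-m)\eta_m-\sum_{m\le n}w_m .
\]
Second differences in $n$ give $\eta_n'=\eta_n-w_n+w_{n-1}$, as claimed.

\emph{Step 3: passing one string.} Let $W$ be any component, and let $G$ be a string of length $l$ on a new leaf at $i$. Write $G*W=W'*G'$. By Step 1, $G'$ is again a string of length $l$, and its rigging has changed by a bounded amount.

Write $W=\eta*W_0$, with $\eta$ the quotient at a vertex $i'$. If $i'\ne i$, then $G$ commutes with $\eta$. If $i'=i$, then Step 2 applies. So the quotient of $W'$ at $i$ is $T_l$ applied to that of $W$, and the other quotients are unchanged.

\emph{Step 4: no common color.} Let $Y,W$ have no color in common. By associativity, the quotients of $Y*W$ at the vertices of $Y$ are those of $Y$. The remaining ones are those of $W'$, where $Y*W=W'*Y'$.

Take general $E\in Y$ and $F\in W$. The sheaf of homomorphisms from $E$ to $F$ vanishes, so $\Ext^1(E,F)$ is the sum of the local groups at the points where the supports meet. The general member of $W'$ is obtained by enlarging $F$ at these points, in a way determined by the local extension classes. Hence $W'$ depends on $Y$ only through the completed stalks of $E$ at these points. By Step 1, the stalk at such a point of $C_i$ depends only on the lengths of the strings of $Y$ of color $i$.

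We may therefore replace the curves of $Y$ by leaves, one for each edge from a vertex $i$ of $Y$ to a vertex of $W$, keeping the parameters of that edge. On each leaf we put a product of widely separated single strings, with the lengths that $Y$ has in color $i$. By (K3), the stalks are as before.

Now move these strings past $W$ one at a time. They remain widely separated, so associativity applies. By Step 3 and (K1), each string $(i',k,j)$ of $W$ has its rigging raised by
\[
\sum_i(-\hat A_{i'i})E^i_k(Y)=-\pi^{i'}_k(Y).
\]
This proves (2) when there is no common color.

\emph{Step 5: parts (1) and (3).} By Step 4, the strings of $Y$ are those of the factors $\eta^i$ in \eqref{eq:ordered}, with riggings shifted by amounts that depend only on the lengths. This proves the bijection in (1). Adding (K4) over the factors gives the formula for $\chi$.

The shifts are bounded, so the first assertion of (3) follows from (K2). If $Y\in\BB^+$, its quotient at each vertex has slopes $\ge0$. If $Y\in\BB^-$ and $Y=W*\eta$ with $\eta$ on $C_i$ and $W$ on the other curves, then $\eta$ has slopes $<0$. In both cases (K2) and Step 4 give the stated bounds.

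\emph{Step 6: the case $Y\ll Y'$.} Let $\eta,\eta'$ be the quotients at $i$. Write $Y=\eta*W$, $Y'=\eta'*W'$ and $W*\eta'=\eta''*W''$. All riggings have changed by bounded amounts. So the relevant $\Hom$ spaces vanish, by supports or by slopes, and
\[
Y*Y'=(\eta*\eta'')*(W''*W').
\]
The quotient at $i$ is thus $\eta*\eta''=\eta+\eta''$. Step 4 and (K3) complete the proof of (2). \qed

\section{Proof of Proposition \ref{prop:compare}}

Let $\Gamma$ be of type $A_n$ or $D_n$, with $\Sigma=1$. Let $\mathbf B(L)$ be the tensor product of the KR crystals indexed by $L$, in Kashiwara's convention. The rigged configuration bijection \cite{KSS,DS,Sch,Sa2,OSSS} is an injection $\Phi$ of $\mathbf B(L)$ into the multisets of strings, and hence into $\BB$. With $p^a_k$ as in \eqref{eq:vac}, it has the following properties.
\begin{enumerate}
\item[(a)] The image of a highest weight element satisfies $0\le j\le p^a_k$ for all its strings.
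\item[(b)] $\Phi$ is invariant under the combinatorial $R$ matrices. Tensoring on the left with the element of weight $s\Lambda_a$ in $\mathbf B((a,s))$ applies $T^a_s$, because the algorithm involves only the differences $p^a_k-j$.
\item[(c)] $\tilde f_a$ acts on the strings of color $a$ by the rule for type $A_1$, and it preserves the coriggings of the other colors.
\end{enumerate}

\emph{The crystals.} Our operator $\tilde f_a$ also satisfies (c). Indeed, if $Y=\eta*W$ with $\eta$ the quotient at $a$, it adds a ball to box $0$ of $\eta$ and fixes $W$.

The Cartan matrix and the matrix $(\min(k,l))$ are positive definite. So $\sum_{(a,k,j)}\pi^a_k(Y)>0$ for $Y\ne0$. By Proposition \ref{prop:RC} (1), a nonzero component has $\chi>0$ if all its riggings are $\ge0$, and $\chi<0$ if all its coriggings are $\le0$.

Suppose that $Y$ has riggings $\ge0$, and factor $Y=Y^-*Y^+$ by \eqref{eq:HN}. By (K2), the quotient of $Y$ at each vertex has slopes $\ge1$. The same then holds for $Y^-$. So $Y^-$ has riggings $\ge0$, which forces $Y^-=0$. In the same way, coriggings $\le0$ mean that the largest subsheaf on each curve has negative slopes. This property passes to $Y^+$ and forces $Y^+=0$.

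Thus $\Phi$ sends highest weight elements into $B(L)$, by (a). By (c), it embeds the whole crystal $\mathbf B(L)$ in $B(L)$. The normalized KR characters converge and satisfy \eqref{eq:Q} \cite{Na2}. By Theorem \ref{thm:R} (3), the embedding is onto.

\emph{The products.} For $Y_i\in B(L_i)$ put $Y_1\circ Y_2=\Phi(\Phi^{-1}Y_1\otimes\Phi^{-1}Y_2)$. We show that $Y_1\circ Y_2=Y_1\cdot Y_2$ by induction on the size of $Y_1$. By (b), this implies that the two $R$ matrices agree.

Replacing $(Y_1,L_1)$ by $(T_MY_1,M+L_1)$ applies $T_M$ to both products. So, for given $Y_2$ and $L_2$, whether they agree depends only on $K=T_{L_1}^{-1}Y_1$. They agree if $K=0$.

If $K\ne0$, then $\chi(K)<0$, so some rigging of $K$ is negative. Let $a$ be its color. By (K2), the quotient of $K$ at $a$ has least slope $-n\le0$. Take $h$ and $N$ large, and choose
\[
L_1=n\,(a,h)+N\sum_{b\ne a}(b,h).
\]
Then $Y_1=T_{L_1}K=\eta*W$, where $\eta$ on $C_a$ has least slope $0$ and $W\in\BB^+$. So $Y_1\in B(L_1)$ and $\varepsilon_a(Y_1)>0$. Applying $\tilde e_a$ to $Y_1\otimes Y_2$ as often as possible makes the first factor smaller. The two products agree on the result by induction. Both are crystal isomorphisms, so they agree on $Y_1\otimes Y_2$.

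\emph{Type $D_4^{(3)}$.} For the central node $r$ of $D_4$, the KR crystal $\mathbf B((r,s))$ is classically multiplicity free. So triality acts on it in only one way. By \cite{Scr}, the fixed subset, with the products of the Kashiwara operators over the orbits, is the crystal $B_s$ of type $D_4^{(3)}$. The restriction of $R$ commutes with these operators. It is therefore the combinatorial $R$ matrix used in \cite{Ya}. \qed

\end{document}
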